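# Ground states of the conformal flow on $\mathbb S^3$: stability in the critical space and drift below $h^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states of the conformal flow are known to be orbitally stable under perturbations that are small in $h^1$. We show that the family of ground states is stable in the critical space $h^{1/2}$, with Lipschitz constant $2$ and no smallness assumption. For an individual ground state we prove a global Lipschitz estimate in $h^1$, and we show that orbital stability fails in $h^s$ for every $s<1$. A high-frequency wave packet drives the ground state around an explicit circle in its parameter disc, and any ground state can be carried close to any other one of the same charge. We also determine the exact range of this drift.

## 1. Introduction

The conformal flow, introduced in [1], is the system

$$
i\dot\alpha=F(\alpha),\qquad F_n(\alpha)=\sum_{\substack{j,k,l\ge0\\ n+j=k+l}}\frac{\min(n,j,k,l)+1}{n+1}\,\bar\alpha_j\alpha_k\alpha_l ,\qquad n\geq 0. \tag{1}
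$$

Let $M=\operatorname{diag}(n+1)$, let $\|\cdot\|$ be the $\ell^2$ norm, and let $\|\alpha\|_s=\|M^s\alpha\|$ be the norm of $h^s$. The inner product of $h^{1/2}$ is $\langle\alpha,\gamma\rangle=\sum(n+1)\alpha_n\bar\gamma_n$. Put

$$
Q=\|\alpha\|_{1/2}^2,\quad E=\|\alpha\|_1^2,\quad H=\langle F(\alpha),\alpha\rangle,\quad Z=\sum_n(n+1)(n+2)\alpha_{n+1}\bar\alpha_n .
$$

For $p$ in the unit disc $\mathbb D$, the normalized ground state is $A_p=\big((1-|p|^2)p^n\big)_{n\ge0}$. It gives the solution $e^{-it}A_p$, and it has

$$
Q=H=1,\qquad E=\frac{1+|p|^2}{1-|p|^2},\qquad Z=\frac{2p}{1-|p|^2}.
$$

We write $\mathcal M=\{cA_p: c\in\mathbb C,\ p\in\mathbb D\}$ and $d(\alpha)=\operatorname{dist}_{h^{1/2}}(\alpha,\mathcal M)$.

### Previous results

Bizoń, Hunik-Kostyra and Pelinovsky [2] proved that (1) is globally well posed in $h^1$ and conserves $Q$, $E$ and $H$. They also proved that $H\le Q^2$, with equality exactly on $\mathcal M$.

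The main theorem of the first version of [2] says that a solution starting $h^1$-close to a ground state stays $h^{1/2}$-close to the family. It allows $|p|$ to drift downwards. That version asks whether such a drift can occur (Remark 1.1), and it leaves well-posedness in $h^{1/2}$ open (Remark 2.1).

The published version of [2] shows that $Z$ is conserved and uses this to exclude the drift for perturbations that are small in $h^1$; see also [3, §2]. This orbital stability theorem is the best earlier result that I know of. The symmetry generated by $Z$ is discussed in [3, 4].

### New results

The first theorem removes both the $h^1$ assumption and the smallness assumption from the stability of the family. It is uniform in $p$.

**Theorem 1.** *Equation (1) is globally well posed in $h^{1/2}$, and every solution satisfies*

$$
d(\alpha(t))\le 2\,d(\alpha(0))\qquad\text{for all }t\in\mathbb R .
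$$

*Moreover, every $\alpha\in h^{1/2}$ satisfies*

$$
H\,d(\alpha)^2\le \tfrac32\,Q\,(Q^2-H), \tag{2}
$$

*and the constant $3/2$ is optimal.*

The second theorem is a global and explicit form of the known stability in $h^1$. Only the global phase needs to be modulated.

**Theorem 2.** *For every $p\in\mathbb D$, every solution in $h^1$ and every $t\in\mathbb R$,*

$$
\inf_\theta\|\alpha(t)-e^{i\theta}A_p\|_1\le 2\,\frac{1+|p|}{1-|p|}\,\|\alpha(0)-A_p\|_1 .
$$

Our main result is that the drift does occur once smallness is measured in a weaker norm. Fix $\kappa>0$. For a large integer $N$ put $L=\lfloor\sqrt N\rfloor$ and

$$
w^N_n=\frac{\sqrt{\kappa/L}}{n+1}\quad\text{if }N\le n+1<N+L,\qquad w_n^N=0\quad\text{otherwise}.
$$

Then $\|w^N\|_1^2=\kappa$ and $\|w^N\|_s\le\sqrt\kappa\,N^{s-1}$ for $s<1$. Define

$$
P(\tau)=\frac{\kappa\sin\Omega\tau}{(1+\kappa)\sin\Omega\tau+i\Omega\cos\Omega\tau},\qquad \Omega=\sqrt{1+2\kappa}.
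$$

The point $P(\tau)$ runs periodically around the circle with diameter $[0,\kappa/(1+\kappa)]$.

**Theorem 3.** *Let $\alpha^N$ be the solution with $\alpha^N(0)=A_0+w^N$. There are $c,C,N_0>0$, depending only on $\kappa$, such that for $N\ge N_0$ and $0\le t\le cN^2\log N$,*

$$
\inf_\theta\big\|\alpha^N(t)-e^{i\theta}A_{P(t/N^2)}\big\|_{1/2}\le CN^{-1/8}.
$$

Call a sequence *smooth* if it belongs to every $h^s$.

**Corollary 4.**

(a) *Let $Y$ be a Banach space in which $h^1$ is compactly embedded, for example $Y=h^s$ with $s<1$. For all $p,p'\in\mathbb D$ and $\varepsilon>0$ there are a smooth solution and a time $t\ge0$ with*

$$
\|\alpha(0)-A_p\|_Y<\varepsilon,\qquad \|\alpha(t)-A_{p'}\|_Y<\varepsilon .
$$

(b) *Consider all sequences of times $t_k\geq 0$ and of solutions $\alpha^{(k)}$ such that $\|\alpha^{(k)}(0)-A_0\|_1^2\le\kappa$ and $\|\alpha^{(k)}(0)-A_0\|_{1/2}\to0$. The set of $h^{1/2}$-limits of such sequences $\alpha^{(k)}(t_k)$ is exactly*

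$$
\Big\{e^{i\theta}A_p:\ \theta\in\mathbb R,\ |p|\le\frac{\kappa}{1+\kappa}\Big\}.
$$

Thus, **among the spaces $h^s$ with $s\le1$, a ground state is orbitally stable if and only if $s=1$**. The same holds for the two-parameter gauge orbits used in [2], since $|p'|$ is arbitrary in (a). For $1/2<s<1$ we have $\|A_{p'}\|_s\to\infty$ as $|p'|\to1$. Hence arbitrarily small $h^s$ perturbations of a ground state can reach arbitrarily large $h^s$ norms. We make no claim about $s>1$.

The use of Hankel operators is borrowed from the work of Gérard and Grellier on the Szegő equation [5].

## 2. Structure of the equation

### 2.1. Hankel matrices

Let $\Gamma=\Gamma_\alpha=(\alpha_{j+k})_{j,k\ge0}$. The map $\alpha\mapsto\Gamma_\alpha$ is an isometry from $h^{1/2}$ onto the Hilbert–Schmidt Hankel matrices. The orthogonal projection $\Pi$ onto these matrices takes the average along each antidiagonal.

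Suppose $n+j=k+l$. The nonnegative integer solutions of

$$
a+e=n,\quad a+b=k,\quad b+c=j,\quad c+e=l
$$

are parametrized by $\max(0,k-j)\le a\le\min(n,k)$. There are $\min(n,j,k,l)+1$ of them. Therefore

$$
\Gamma_{F(\alpha)}=\Pi(\Gamma\Gamma^*\Gamma),\qquad Q=\sum_{j\ge1}s_j^2,\qquad H=\operatorname{Tr}(\Gamma\Gamma^*)^2=\sum_{j\ge1}s_j^4, \tag{3}
$$

where $s_1\ge s_2\ge\dots$ are the singular values of $\Gamma$. Applying the same identities to $(|\alpha_n|)$ shows that all sums converge absolutely.

By (3), $F$ is a bounded cubic map on $h^{1/2}$, so it is Lipschitz on bounded sets. Also $dH(\alpha)[\gamma]=4\operatorname{Re}\langle F(\alpha),\gamma\rangle$. Picard iteration gives unique local solutions that depend continuously on the data. Along them,

$$
\dot Q=2\operatorname{Re}(-iH)=0,\qquad \dot H=4\operatorname{Re}\langle F,-iF\rangle=0 .
$$

This proves global well-posedness in $h^{1/2}$.

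Smooth data give smooth solutions. Indeed, $\|F(\alpha)\|_s\le C_s\|\alpha\|_{\ell^1}^2\|\alpha\|_s$ for $s\geq0$, and $E$ controls $\|\alpha\|_{\ell^1}$.

### 2.2. Möbius symmetry

Put $f_\alpha(z)=\sum(n+1)\alpha_nz^n$. With normalized measure on the unit circle $\mathbb T$,

$$
E=\int_{\mathbb T}|f_\alpha|^2,\qquad Z=\int_{\mathbb T}\bar z\,|f_\alpha|^2,\qquad\text{so}\quad |Z|\le E. \tag{4}
$$

Let $g=g_p(z)=(z-\bar p)/(1-pz)$, and define $U_p$ by $f_{U_p\alpha}=(f_\alpha\circ g)\,g'$. Then $U_pA_0=A_p$ and $U_p^{-1}=U_{-p}$, and $U_p$ preserves smoothness.

If $v'=f_\alpha$, then

$$
\sum_{j,k}\alpha_{j+k}z^j\zeta^k=\frac{v(z)-v(\zeta)}{z-\zeta}.
$$

The map $U_p$ replaces $v$ by $v\circ g$, and $g(z)-g(\zeta)=(z-\zeta)\sqrt{g'(z)}\sqrt{g'(\zeta)}$. It follows that $\Gamma_{U_p\alpha}=W\Gamma_\alpha W^T$, where $W$ is the matrix of the unitary operator $h\mapsto\sqrt{g'}\,(h\circ g)$ on the Hardy space.

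So $U_p$ is unitary on $h^{1/2}$ and preserves $H$ and $\mathcal M$. It therefore commutes with the gradient $4F$ of $H$, and it maps solutions to solutions.

We need three more facts. First, changing variables in (4) gives

$$
\|U_p^{\pm1}\alpha\|_1^2\le\frac{1+|p|}{1-|p|}\,\|\alpha\|_1^2. \tag{5}
$$

Second, for $\beta=U_p^{-1}\alpha$ and continuous $\phi$ we have $\int\phi\,|f_\beta|^2=\int(\phi\circ g)\,|g'|^{-1}|f_\alpha|^2$. Writing $E=E(\alpha)$ and $Z=Z(\alpha)$, we obtain

$$
E(\beta)=\frac{(1+|p|^2)E-2\operatorname{Re}(\bar pZ)}{1-|p|^2},\qquad Z(\beta)=\frac{Z-2pE+p^2\bar Z}{1-|p|^2}. \tag{6}
$$

These formulas imply

$$
E(\beta)^2-|Z(\beta)|^2=E^2-|Z|^2. \tag{7}
$$

Third, let $p(t)$ be a $C^1$ curve and set

$$
\mu=\frac{-i\dot p}{1-|p|^2},\qquad \nu=2\operatorname{Re}(\mu\bar p).
$$

A direct calculation gives $-i(\partial_tg)\circ g^{-1}(z)=\mu z^2+\nu z+\bar\mu$. Hence, for a $C^1$ curve $\alpha(t)$ of smooth sequences, $\beta=U_p^{-1}\alpha$ satisfies

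$$
i\dot\beta=U_p^{-1}(i\dot\alpha)+X_\mu\beta+\nu M\beta,\qquad (X_\mu\beta)_n=\mu n\beta_{n-1}+\bar\mu(n+2)\beta_{n+1}. \tag{8}
$$

If $\alpha$ solves (1), the first term on the right is $F(\beta)$.

## 3. Stability

### Proof of Theorem 1

We use the Adamyan–Arov–Krein theorem ([6]; see [7, Chapter 4]) in the following form. *For every compact Hankel matrix $\Gamma$ there is a bounded Hankel matrix $\Gamma'$ of rank at most one with $\|\Gamma-\Gamma'\|_{\rm op}=s_2(\Gamma)$.* Since the $2\times2$ minors of $\Gamma'$ vanish, $\Gamma'=\Gamma_\gamma$ for some $\gamma\in\mathcal M$.

By scaling we may assume $Q=1$. Put $y=1-s_1^2$. The first two singular values of $\Gamma-\Gamma'$ are at most $s_2$. For $j\ge2$, the $(j+1)$-st is at most $s_j$, because $\Gamma'$ has rank at most one. Thus

$$
d(\alpha)^2\le 2s_2^2+\sum_{j\ge2}s_j^2\le3y. \tag{9}
$$

By (3), $H\le s_1^2$ and $H\le s_1^4+y^2$. In other words,

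$$
H\le1-y,\qquad 2y(1-y)\le1-H. \tag{10}
$$

Hence $Hd^2\le3y(1-y)\le\frac32(1-H)$, which is (2).

For optimality, note that

$$
d(\alpha)^2=Q-\sup_p|\langle\alpha,A_p\rangle|^2. \tag{11}
$$

Take $\alpha=(1,0,\epsilon,0,\dots)$ with $0<\epsilon\le1/3$. Then $\langle\alpha,A_p\rangle=(1-|p|^2)(1+3\epsilon\bar p^2)$ has maximal modulus $1$, so $d^2=3\epsilon^2$. Also $Q=1+3\epsilon^2$ and $H=1+4\epsilon^2+3\epsilon^4$, so $Q^2-H=2\epsilon^2+6\epsilon^4$. Letting $\epsilon\to0$ shows that $3/2$ cannot be lowered.

Now consider a solution with $Q=1$, and let $\delta=d(\alpha(0))^2$. If $\delta\ge1/4$, the stability bound follows from $d\le1$.

Suppose $\delta<1/4$. Since $\Gamma_{A_p}$ has rank one and norm one, $|\langle\alpha,A_p\rangle|\le s_1$. So (11) at time $0$ gives $H\ge(1-\delta)^2>1/2$. At any time, (10) then gives $y<1/2$ and

$$
2y(1-y)\le2\delta-\delta^2\le2\cdot\tfrac{4\delta}3\big(1-\tfrac{4\delta}3\big).
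$$

The last inequality holds because $\delta\le6/23$. Therefore $y\le4\delta/3$, and (9) yields $d(\alpha(t))^2\le4\delta$. ∎

### Proof of Theorem 2

By (5) and the Möbius symmetry it suffices to treat $p=0$. Let

$$
x=|\alpha_0(0)-1|,\qquad y^2=\sum_{n\ge1}(n+1)^2|\alpha_n(0)|^2 .
$$

The conserved quantity $E-Q=\sum n(n+1)|\alpha_n|^2$ is at most $y^2$. So at all times

$$
\sum_{n\ge1}(n+1)^2|\alpha_n|^2\le2y^2,\qquad Q-y^2\le|\alpha_0|^2\le Q .
$$

The second estimate gives $\big||\alpha_0(t)|-|\alpha_0(0)|\big|\le y$. Consequently

$$
\inf_\theta\|\alpha(t)-e^{i\theta}A_0\|_1^2\le(x+y)^2+2y^2\le4(x^2+y^2).\qquad ∎
$$

## 4. Proof of Theorem 3

We work in the Möbius frame that moves with the ground state. The initial datum nearly saturates an inequality between the conserved quantities. This keeps the packet near frequency $N$ as long as the charge of the zero mode changes by $o(N^{-2})$ (Lemma 5). Conversely, this frequency localization lets us control the charge of the zero mode by a normal form argument (Lemma 6). The law of motion then follows from the conservation of $E$ and $Z$.

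In this section $\alpha=\alpha^N$, $N$ is large, and all implicit constants depend only on $\kappa$.

We often use Young's inequality in the following form. Consider a multilinear sum with bounded coefficients over indices satisfying one relation $\sum\pm n_i=\text{const}$. It is bounded by a constant times the $\ell^2$ norms of any two factors and the $\ell^1$ norms of the others.

### 4.1. The moving frame

For a sequence $w$ with $w_0=w_1=0$ define

$$
\rho_n=\sum_kw_{n+k}\bar w_k,\qquad \sigma_n=\sum_{j+k=n}w_jw_k,\qquad T=\sum_{j,k}w_jw_k\bar w_{j+k}.
$$

Let $\beta=bA_0+w$ and $B=|b|^2$. Separating the zero indices in (1) gives

$$
\begin{aligned}
H(\beta)&=B^2+4B\|w\|^2+4\operatorname{Re}(\bar bT)+H(w),\\
F_0(\beta)&=(B+2\|w\|^2)b+T,\\
F_n(\beta)&=\frac{2Bw_n}{n+1}+G_n+F_n(w)\quad(n\ge1),\qquad G_n:=\frac{2b\rho_n+\bar b\sigma_n}{n+1}.
\end{aligned} \tag{12}
$$

For $w=w^N$ we have $T=0$ and $H(w^N)\le2NL\|w^N\|^4\lesssim N^{-5/2}$. So the conserved quantities of $\alpha$ are

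$$
\begin{gathered}
E=1+\kappa,\qquad Z=\kappa(1-1/L),\\
Q=1+\kappa N^{-1}+O(N^{-3/2}),\qquad H=1+4\kappa N^{-2}+O(N^{-5/2}).
\end{gathered} \tag{13}
$$

Call an interval $[0,t_1]$ *admissible* if there is $p\in C^1([0,t_1],\mathbb D)$ with $p(0)=0$ such that, on this interval,

$$
\beta:=U_{p(t)}^{-1}\alpha(t)=bA_0+w\quad\text{with }w_0=w_1=0,
$$

and

$$
\eta(t):=\big(N^{-1/2}+N^2|B(t)-1|\big)^{1/2}\le1 .
$$

The first requirement is the single complex condition $\beta_1=0$. Until the last step of the proof we work on an admissible interval. Note that $\eta\ge N^{-1/4}$.

### 4.2. Frequency localization

Let $w^{\rm far}$ be the restriction of $w$ to the indices with $|n+1-N|>N/4$.

**Lemma 5.** *On an admissible interval,*

$$
\|w\|\lesssim N^{-1},\qquad\|Mw\|\lesssim1,\qquad\|(M-N)w\|\lesssim\eta, \tag{14}
$$

$$
\|w^{\rm far}\|\lesssim\eta/N,\qquad\|w\|_{\ell^1}\lesssim(\eta/N)^{1/2},\qquad\|M^{-1}w\|_{\ell^1}\lesssim\eta/N. \tag{15}
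$$

*Proof.* We have $|B-1|\le\eta^2N^{-2}$. Conservation of $Q$ gives

$$
NQ(w)=\kappa+O(N^{-1/2}). \tag{16}
$$

Since $\beta_1=0$, we have $Z(\beta)=Z(w)$. Also $E(\beta)=B+E(w)$. By (4), (7) and (13),

$$
B^2+2BE(w)\le E(\beta)^2-|Z(\beta)|^2=1+2\kappa+O(N^{-1/2}).
$$

Therefore

$$
E(w)\le\kappa+O(N^{-1/2}). \tag{17}
$$

Since $H(w)\ge0$ by (3), conservation of $H$ gives

$$
B\|w\|^2\le\kappa N^{-2}+O(\eta^2N^{-2})+|T|. \tag{18}
$$

Here $|T|\le\|w\|^2\|w\|_{\ell^1}$ and $\|w\|_{\ell^1}\lesssim\|w\|^{1/2}\|Mw\|^{1/2}$. By (16) and (17), $\|w\|_{\ell^1}\lesssim N^{-1/4}$. So $|T|$ can be absorbed in (18), which gives $\|w\|\lesssim N^{-1}$. It follows that $|T|\lesssim N^{-5/2}$, and (18) becomes

$$
N^2\|w\|^2\le\kappa+O(\eta^2).
$$

Combining this with (16) and (17), we find that the terms of order one cancel:

$$
\|(M-N)w\|^2=E(w)-2NQ(w)+N^2\|w\|^2\lesssim\eta^2 .
$$

This proves (14) and the first bound in (15).

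Splitting the indices at $|n+1-N|=\eta N$ and using Cauchy–Schwarz, we get

$$
\|w\|_{\ell^1}\lesssim(\eta N)^{1/2}\|w\|+(\eta N)^{-1/2}\|(M-N)w\|\lesssim(\eta/N)^{1/2}.
$$

Finally, $\|M^{-1}w\|_{\ell^1}\lesssim\|w^{\rm far}\|+N^{-1}\|w\|_{\ell^1}\lesssim\eta/N$. ∎

The component $n=1$ of (8) reads

$$
0=b\rho_1+F_1(w)+\mu b+3\bar\mu w_2 .
$$

By Lemma 5, $|\rho_1|\lesssim N^{-2}$, $|F_1(w)|\lesssim N^{-5/2}$ and $|w_2|\lesssim N^{-1}$. Hence

$$
\mu=-\rho_1+O(N^{-5/2}),\qquad|\mu|\lesssim N^{-2}. \tag{19}
$$

### 4.3. Almost conservation of the charge of the zero mode

**Lemma 6.** *On an admissible interval there is a real $C^1$ function $I$ with*

$$
|I-B^2/4|\lesssim N^{-5/2},\qquad|\dot I|\lesssim\eta^2N^{-4}.
$$

*Proof.* Replace $\beta$ by $e^{i\vartheta(t)M}\beta$, where $\dot\vartheta=\nu$. This removes the term $\nu M\beta$ from (8), multiplies $\mu$ by a phase, and leaves every $|\beta_n|$ unchanged. With $\omega_n=2/(n+1)$, we may therefore assume that

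$$
\begin{aligned}
i\dot b&=(B+2\|w\|^2)b+T,\\
i\dot w_n&=B\omega_nw_n+G_n+F_n(w)+(X_\mu w)_n\qquad(n\ge2),
\end{aligned} \tag{20}
$$

where $|\mu|\lesssim N^{-2}$. In particular,

$$
\dot B=2\operatorname{Im}(\bar bT),\qquad \dot b=-iBb+O(N^{-2}). \tag{21}
$$

All summation indices below are at least $2$. Errors of size $N^{-9/2}$ are acceptable, because $\eta^2\ge N^{-1/2}$.

**Step 1: the cubic correction.** Put

$$
m_{jk}=(1-\omega_j-\omega_k+\omega_{j+k})^{-1}.
$$

The expression in parentheses is less than $1$. It increases in $j$ and in $k$ by convexity of $n\mapsto\omega_n$, and it equals $1/15$ at $j=k=2$. Thus $1\le m_{jk}\le15$, and consequently

$$
\begin{gathered}
|m_{j+1,k}-m_{jk}|\lesssim j^{-2},\qquad|m_{jk}-1|\lesssim j^{-1}+k^{-1},\\
\Big|m_{jk}-\frac1{1-\omega_j}\Big|\lesssim\frac{j}{(k+1)(j+k+1)}.
\end{gathered} \tag{22}
$$

Define a cubic form $K$ and a real-linear functional $\Lambda$ by

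$$
K=\sum_{j,k} m_{jk}w_jw_k\bar w_{j+k},\qquad\Lambda(h)=\sum_{j,k} m_{jk}\big(2h_jw_k\bar w_{j+k}-w_jw_k\bar h_{j+k}\big).
$$

Then $|K|\lesssim N^{-5/2}$ and $\dot K=-i\Lambda(i\dot w)$. The choice of $m_{jk}$ gives $\Lambda\big((\omega_nw_n)_n\big)=K-T$. Set $S=\Lambda(F(w))$. By (20) and (21),

$$
\frac d{dt}(\bar bK)=iB\bar bT-i\bar b\,\big[\Lambda(X_\mu w)+\Lambda(G)+S\big]+O(N^{-9/2}).
$$

Since $\operatorname{Re}(iB\bar bT)=-B\dot B/2$, we obtain

$$
\frac d{dt}\Big(\frac{B^2}4+\operatorname{Re}(\bar bK)\Big)=\operatorname{Im}\big(\bar b\Lambda(X_\mu w)\big)+\operatorname{Im}\big(\bar b\Lambda(G)\big)+\operatorname{Im}(\bar bS)+O(N^{-9/2}). \tag{23}
$$

We treat the three terms in turn.

**Step 2: the term coming from the moving frame.** Set $m_{1k}=m_{j1}=0$. Shifting indices and using $w_1=0$, we get

$$
\begin{aligned}
\Lambda(X_\mu w)={}&\mu\sum_{j,k}\big[(j+1)m_{j+1,k}+(k+1)m_{j,k+1}-(j+k+2)m_{jk}\big]w_jw_k\bar w_{j+k+1}\\
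&+\bar\mu\sum_{j,k}\big[(j+1)m_{j-1,k}+(k+1)m_{j,k-1}-(j+k)m_{jk}\big]w_jw_k\bar w_{j+k-1}.
\end{aligned}
$$

Both brackets are bounded, by the first estimate in (22) and the symmetry and boundedness of $m$. Therefore

$$
|\Lambda(X_\mu w)|\lesssim|\mu|\,\|w\|^2\|w\|_{\ell^1}\lesssim N^{-9/2}.
$$

**Step 3: the quartic term.** Put

$$
\tilde\rho_n=\sum_km_{nk}w_{n+k}\bar w_k,\qquad\tilde\sigma_n=\sum_{j+k=n}m_{jk}w_jw_k .
$$

Then

$$
\bar b\Lambda(G)=\sum_n\frac{2\bar b^2\big(\sigma_n\overline{\tilde\rho_n}-\tilde\sigma_n\bar\rho_n\big)-B\tilde\sigma_n\bar\sigma_n+4B\rho_n\overline{\tilde\rho_n}}{n+1}. \tag{24}
$$

Let $\rho_n^*$ and $\sigma_n^*$ be the sums $\rho_n$ and $\sigma_n$ formed with $|w_j|$ in place of $w_j$.

For $n\le N/2$, the sum $\sigma_n^*$ involves only $w^{\rm far}$. Hilbert's inequality and Lemma 5 give

$$
\sum_{n\le N/2}\frac{\sigma_n^*}{n+1}\le\pi\|w^{\rm far}\|^2\lesssim\eta^2N^{-2},\qquad \sup_n\rho_n^*\le\|w\|^2\lesssim N^{-2}. \tag{25}
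$$

For $n>N/2$, each term of $\rho_n^*$ contains a factor from $w^{\rm far}$. Hence

$$
\sum_{n>N/2}\frac{\sigma_n^*}{n+1}\le\frac2N\|w\|_{\ell^1}^2\lesssim\eta N^{-2},\qquad \sup_{n>N/2}\rho_n^*\le2\|w\|\,\|w^{\rm far}\|\lesssim\eta N^{-2}. \tag{26}
$$

It follows that $\sum\rho_n^*\sigma_n^*/(n+1)\lesssim\eta^2N^{-4}$. This bounds the terms of (24) that contain $\bar b^2$.

In the other two terms of (24), the leading part is real and does not contribute to (23). By (22),

$$
|\tilde\sigma_n-\sigma_n|\lesssim\|M^{-1}w\|_{\ell^1}\|w\|\lesssim\eta N^{-2}.
$$

Since $\sigma_n\bar\sigma_n$ is real, (25) and (26) yield

$$
\sum_n\frac{|\operatorname{Im}(\tilde\sigma_n\bar\sigma_n)|}{n+1}\lesssim\eta N^{-2}\sum_n\frac{\sigma_n^*}{n+1}\lesssim\eta^2N^{-4}.
$$

Similarly, subtracting $\rho_n/(1-\omega_n)$ from $\tilde\rho_n$ does not change $\operatorname{Im}(\rho_n\overline{\tilde\rho_n})$. The last estimate in (22) then gives

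$$
\sum_n\frac{|\operatorname{Im}(\rho_n\overline{\tilde\rho_n})|}{n+1}\lesssim\|w\|^2\sum_{n,k}\frac{|w_k|\,|w_{n+k}|}{(k+1)(n+k+1)}\le\|w\|^2\|M^{-1}w\|_{\ell^1}^2\lesssim\eta^2N^{-4}.
$$

We conclude that $|\operatorname{Im}(\bar b\Lambda(G))|\lesssim\eta^2N^{-4}$.

**Step 4: the quintic term.** The form $S$ is a sum of monomials $w_{n_1}w_{n_2}w_{n_3}\bar w_{n_4}\bar w_{n_5}$ with $n_1+n_2+n_3=n_4+n_5$. Its coefficients are bounded and independent of time. Thus

$$
|S|\lesssim\|w\|^2\|w\|_{\ell^1}^3\lesssim N^{-7/2}.
$$

Write the second equation of (20) as $i\dot w=2BM^{-1}w+h$. Since $|G_n|\lesssim\|w\|^2/(n+1)$,

$$
\|h\|\lesssim\|w\|^2+\|w\|\,\|w\|_{\ell^1}^2+|\mu|\,\|Mw\|\lesssim N^{-2}.
$$

By Young's inequality and Lemma 5,

$$
|\dot S|\lesssim\|M^{-1}w\|_{\ell^1}\|w\|^2\|w\|_{\ell^1}^2+\|h\|\,\|w\|\,\|w\|_{\ell^1}^3\lesssim\eta^2N^{-4}+N^{-9/2}.
$$

By (21), $\frac d{dt}(1/b)=i\bar b+O(N^{-2})$. Therefore

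$$
\frac d{dt}\operatorname{Re}(S/b)=-\operatorname{Im}(\bar bS)+O(\eta^2N^{-4}).
$$

Adding this to (23) shows that

$$
I=B^2/4+\operatorname{Re}(\bar bK)+\operatorname{Re}(S/b)
$$

has the stated properties. ∎

### 4.4. The law of motion

Since $B(0)=1$, Lemma 6 gives

$$
\eta(t)^2\lesssim N^{-1/2}+N^{-2}\int_0^t\eta(t')^2\,dt' .
$$

By Gronwall's inequality, $\eta(t)\le CN^{-1/4}e^{Ct/N^2}$.

Next, $Z(\beta)=\sum(Mw)_{n+1}\overline{(Mw)_n}$. So (14) gives

$$
|Z(\beta)-N^2\rho_1|\le\|(M-N)w\|\,\big(\|Mw\|+N\|w\|\big)\lesssim\eta .
$$

Recall that $\dot p=i(1-|p|^2)\mu$. Using (19), then (6) and (13), we obtain

$$
N^2\dot p=-i(1-|p|^2)Z(\beta)+O(\eta)=-i\big(\kappa-2(1+\kappa)p+\kappa p^2\big)+O(\eta).
$$

The function $P$ solves

$$
P'=-i\big(\kappa-2(1+\kappa)P+\kappa P^2\big),\qquad P(0)=0,
$$

as one checks from $\kappa/P=1+\kappa+i\Omega\cot\Omega\tau$. The right side of this equation is Lipschitz on $\mathbb D$. A second use of Gronwall's inequality gives a constant $C_1=C_1(\kappa)$ such that, on every admissible interval,

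$$
\eta(t)+|p(t)-P(t/N^2)|\le C_1N^{-1/4}e^{C_1t/N^2}. \tag{27}
$$

Take $c=1/(8C_1)$. For $t\le cN^2\log N$, the right side of (27) is at most $C_1N^{-1/8}$.

It remains to show that $[0,cN^2\log N]$ is admissible. By (8), the differential of $p\mapsto(U_p^{-1}\alpha(t))_1$ at one of its zeros is

$$
\dot p\longmapsto-i(\mu b+3\bar\mu w_2).
$$

This real-linear map is invertible when $|b|>3|w_2|$. That condition holds at $t=0$, and by Lemma 5 it holds on every admissible interval. By the implicit function theorem, short intervals are admissible, $p$ is unique, and an admissible interval $[0,t_1]$ can be prolonged if $\eta(t_1)<1$.

Let $t_*$ be the supremum of the admissible endpoints, and suppose $t_*\le cN^2\log N$. On $[0,t_*)$, (27) keeps $p$ in a fixed compact subset of $\mathbb D$ and gives $\eta\le1/2$. Also $\dot p$ is bounded, by (19). So $p$ extends to $t_*$, where $\beta_1=0$ and the differential is still invertible. The interval can therefore be prolonged past $t_*$, a contradiction.

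Finally, (16) gives $\|\alpha(t)-bA_{p(t)}\|_{1/2}=\|w\|_{1/2}\lesssim N^{-1/2}$, and $|b|=1+O(N^{-2})$. The map $p\mapsto A_p$ is Lipschitz from compact subsets of $\mathbb D$ to $h^{1/2}$. Theorem 3 now follows from (27). ∎

## 5. Proof of Corollary 4

**Part (b): no other limits occur.** Any limit has $Q=H=1$. By (3) its Hankel matrix has rank one, so the limit equals $e^{i\theta}A_p$ for some $\theta$ and $p$. Since $E$ is conserved, the convergence also holds weakly in $h^1$.

Choose $|\zeta|=1$ with $\bar\zeta p=|p|$, and let $\Phi=E+\operatorname{Re}(\bar\zeta Z)$. This is a conserved Hermitian form, and $0\le\Phi\le2E$ by (4). In particular it is weakly lower semicontinuous on $h^1$. The initial perturbations tend weakly to zero in $h^1$, so

$$
\frac{1+|p|}{1-|p|}=\Phi(A_p)\le\liminf_k\Phi(\alpha^{(k)}(0))\le\Phi(A_0)+2\kappa=1+2\kappa .
$$

Hence $|p|\le\kappa/(1+\kappa)$.

**Part (b): all these limits occur.** Given such a $p$, choose $\tau\ge0$ with $|P(\tau)|=|p|$. By Theorem 3, a subsequence of $\alpha^N(\tau N^2)$ converges in $h^{1/2}$ to $e^{i\theta_0}A_{P(\tau)}$ for some $\theta_0$.

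The symmetry $\alpha_n\mapsto e^{in\phi}\alpha_n$ fixes $A_0$ and preserves the $h^s$ norms. For a suitable $\phi$ it sends $A_{P(\tau)}$ to $A_p$. The flow is continuous on $h^{1/2}$ and acts on $A_p$ by the factor $e^{-it}$. So any prescribed phase is obtained by waiting a further fixed time in $[0,2\pi)$. All the solutions used here are smooth.

**Part (a).** The map $U_p^{-1}$ preserves $\mathcal M$ and $Q$, so $U_p^{-1}A_{p'}=e^{i\theta}A_{p''}$ for some $\theta$ and some $p''\in\mathbb D$. Choose $\kappa$ with $|p''|\le\kappa/(1+\kappa)$. Take the smooth solutions just constructed for the limit $e^{i\theta}A_{p''}$, and apply $U_p$ to them.

By (5), the resulting solutions are bounded in $h^1$. Their initial values converge weakly in $h^1$ to $A_p$, and their values at the chosen times converge weakly in $h^1$ to $A_{p'}$. Since the embedding of $h^1$ in $Y$ is compact, both sequences converge in the norm of $Y$. ∎
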